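\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\EE}{{\mathcal E}}

\begin{document}

\title{Existence of hyperk\"ahler manifolds of curves in twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the pseudo-hyperk\"ahler structure on spaces of higher degree curves to twistor spaces of any dimension, and ask for which degree and genus these spaces are nonempty. We obtain the complete answer for hyperk\"ahler manifolds of dimension greater than four, for four-tori, for K3 surfaces in degree at least $7$, and for ${\mathbb R}^4$ in triangular degrees. For an arbitrary hyperk\"ahler four-manifold we prove nonemptiness in a range which is asymptotically optimal for ${\mathbb R}^4$.
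\end{abstract}

\maketitle

\section{Introduction}

Let $\pi:Z\to\PP^1$ be the twistor space of a hyperk\"ahler manifold $M$, with real structure $\sigma$. Call a curve $C\subset Z$ \emph{stable} if $H^*(\NN_{C/Z}(-2))=0$. Building on work of Nash \cite{Nash} on monopoles, Bielawski \cite[Theorems 3.5 and 3.11]{Bi} proved that the $\sigma$-invariant stable curves of degree $d$ in the smooth locus of the Douady space form a hypercomplex manifold, \emph{if there are any}, and that this manifold is pseudo-hyperk\"ahler \emph{if $\dim M=4$}. This article is about these two reservations. We write $\MM_{d,g}$ for the manifold of such curves of arithmetic genus $g$; the precise definition is in Section~\ref{back}.

The known examples are sparse. They include the spectral curves of monopoles \cite{Nash}, curves in $\PP^3$ with a linear resolution \cite{Bi}, and rational curves of odd degree for ${\mathbb R}^4$ \cite{Bi,BP2} and for generic gravitational instantons of type $A_k$ \cite{BZ}. The geometry of $\MM_{d,g}$ is developed further in \cite{BP1,BP2,BZ}, with nonemptiness as a hypothesis of the general results. The cases of other degrees and genera, and of compact $M$, are raised as questions in \cite{Bi}. More is known about stable space curves without a reality condition. Ellingsrud and Hirschowitz \cite{EH} announced their existence for genus up to order $d^{3/2}$, Perrin \cite{Pe} studied existence and obstructions, and Larson \cite{La} settled the Brill--Noether range.

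We first remove the restriction on the dimension. For curves with smoothable general fibre, in particular for all reduced curves and all local complete intersections, $\MM_{d,g}$ is always pseudo-hyperk\"ahler. The reason is rigidity: if $\dim M>4$, every such curve is a disjoint union of sections (Theorem~\ref{higher}).

In dimension four the situation is very different. It is best described in terms of
\[
e=d+g-1,
\]
which must be even and nonnegative. Put $T_r=r(r+1)/2$ and $E_r=(r^3-r)/3$, write $d=T_r+k$ with $0\le k\le r$, and set
\begin{equation}\label{FG}
F(d)=E_r+k(k-1),\qquad G(d)=E_r+kr.
\end{equation}
Both functions are asymptotic to $(2d)^{3/2}/3$, and $0\le G(d)-F(d)\le d/2$. We show that \emph{for every hyperk\"ahler four-manifold and every even $e$ with $0\le e\le F(d)$ the manifold $\MM_{d,g}$ is nonempty}, and that it contains smooth connected curves when $g\ge0$. For ${\mathbb R}^4$ it is empty when $e>G(d)$, so the range is exact when $d$ is triangular (Theorem~\ref{main}). We also show that for ${\mathbb R}^4$ the metric is indefinite whenever $e>0$.

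For compact $M$ the upper bound disappears. \emph{If $M$ is a torus and $d\ge2$, or a K3 surface and $d\ge7$, then $\MM_{d,g}$ is nonempty exactly when $e$ is even and nonnegative} (Theorem~\ref{compact}).

Three cases remain open: the interval $F(d)<e\le G(d)$ for ${\mathbb R}^4$, the full range for K3 surfaces with $2\le d\le6$, and nonreduced curves with nonsmoothable general fibre when $\dim M>4$.

Our constructions smooth nodal curves, as in \cite{HHi}. Attaching curves on a quadric is a familiar device in the theory of space curves, and combs are a standard tool in the theory of rational curves \cite{Kol}. Much of the work lies in making these constructions compatible with $\sigma$, which has no fixed points.

\section{Background on stable curves}\label{back}

Throughout, $Z$ is a complex manifold of dimension $n+1$ with a submersion $\pi$ onto $\PP^1$, an antiholomorphic involution $\sigma$ covering the antipodal map, and a $\sigma$-compatible $\OO(2)$-valued symplectic form $\omega$ on the vertical tangent bundle. \emph{Real} means $\sigma$-invariant, and a subscript $\zeta\in\PP^1$ denotes a fibre.

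A \emph{curve} is a compact complex subspace $C\subset Z$, possibly disconnected, which is finite and flat over $\PP^1$. Curves of degree $d$ correspond to sections of the relative Douady space $Z^{[d]}\to\PP^1$ of subspaces of length $d$. We put $g=1-\chi(\OO_C)$, so that $e=-\deg\pi_*\OO_C$. Stability means that $\pi_*\NN_{C/Z}$ is a sum of copies of $\OO(1)$.

Let $\MM_{d,g}$ be the set of real stable curves of degree $d$ and genus $g$ at which the Douady space is smooth, and whose general fibre $C_\zeta$ is \emph{smoothable}, i.e.\ a limit of reduced subspaces of $Z_\zeta$. Some condition on the general fibre is implicit in the dimension count of \cite{Bi}. If $n=2$, both extra conditions are automatic. Indeed, $Z^{[d]}$ is then smooth over $\PP^1$, and the section given by $C$ has normal bundle $\pi_*\NN_{C/Z}$ \cite[\S1]{BZ}. In this case $\chi(\NN_{C/Z}(-2))=0$, so stability is equivalent to the vanishing of $H^0$. Moreover, a stable curve can be deformed so that a given fibre consists of $d$ general points.

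We often use the following fact.
\begin{itemize}
\item[(R)] If an antiholomorphic involution of a connected complex manifold has a fixed point, then no nonempty open part of its fixed set lies in a proper analytic subset.
\end{itemize}

\begin{Lemma}\label{disc}
A generically reduced curve has $e\ge0$, with equality if and only if it is a disjoint union of sections. A real curve has even $e$.
\end{Lemma}

\begin{proof}
The discriminant of the algebra $\pi_*\OO_C$ is a section of $\OO(2e)$ which vanishes exactly at the nonreduced fibres. If $C$ is real, then $\det\pi_*\OO_C=\OO(-e)$ has a real structure covering the antipodal map, which forces $e$ to be even.
\end{proof}

In the next two lemmas $n=2$. An \emph{immersion} is an unramified map, not necessarily injective.

\begin{Lemma}\label{smooth}
Let $f:C\to Z$ be a $\sigma$-equivariant immersion of a nodal curve of genus $g$, finite of degree $d$ over $\PP^1$, with $H^*(\NN_f(-2))=0$. Then $\MM_{d,g}$ contains a smooth curve, which is connected if $C$ is.
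\end{Lemma}

\begin{proof}
Since $H^1(\NN_f)=0$, the deformation space $X$ of $f$ is smooth, and $\sigma$ acts on it. The space $H^0(\NN_f)$ surjects onto the restriction of $\NN_f$ to any fibre of $\pi f$. Hence it surjects onto the space $T^1$ of first order smoothings of each node, and a general deformation has smooth domain.

Nearby deformations $f'$ are stable, so the same surjectivity holds for them. It applies in particular to any two points $p\ne q$ with $f'(p)=f'(q)$. Therefore, where the domain is smooth, such triples $(f',p,q)$ form a space of dimension $\dim X+2-3$. Thus a general deformation is an embedding of a smooth curve, and (R) gives a real one.
\end{proof}

\begin{Lemma}\label{persist}
Let $Z^t$, $t\in(\CC^l,0)$, be a holomorphic family of threefolds with submersions to $\PP^1$. Suppose that its total space has an antiholomorphic involution covering $t\mapsto\bar t$ and the antipodal map. Then a real stable curve in $Z^0$ deforms to a real stable curve in $Z^t$ for all small real $t$.
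\end{Lemma}

\begin{proof}
Apply Kodaira's stability theorem \cite{Kod} to the corresponding section of $(Z^0)^{[d]}$. The relative space of sections is smooth over the parameter space, so the same is true of the real loci. Stability is an open condition.
\end{proof}

\section{Hyperk\"ahler structures in arbitrary dimension}

For a local complete intersection, Riemann--Roch gives $\chi(\NN_{C/Z}(-2))=(2-n)e$; compare the discussion of curves in higher-dimensional projective spaces in \cite{BP1}. This formula fails for more singular curves, so we work with the normalisation of a general deformation.

\begin{Theorem}\label{higher}
For every $n$, the set $\MM_{d,g}$ is empty or a pseudo-hyperk\"ahler manifold of dimension $2dn$. If $n>2$, it is empty unless $g=1-d$, and its points are disjoint unions of $d$ sections with normal bundle $\OO(1)^n$.
\end{Theorem}

\begin{proof}
The case $n=2$ is \cite[Theorem 3.11]{Bi}. Let $n>2$ and $C\in\MM_{d,g}$, and let $X$ be a small neighbourhood of $C$ in the Douady space.

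For general $\zeta$, the fibre of $\pi_*\NN_{C/Z}$ at $\zeta$ is the Zariski tangent space of $Z_\zeta^{[d]}$ at $C_\zeta$. Choose two general points, and call them $0$ and $\infty$. By stability, the map
\[
\Phi:X\to Z_0^{[d]}\times Z_\infty^{[d]},\qquad C'\mapsto(C'_0,C'_\infty),
\]
is an isomorphism on Zariski tangent spaces at $C$. As $X$ is smooth, the target is smooth at $\Phi(C)$. We may therefore assume that $\Phi$ is a biholomorphism onto a product $U_0\times U_\infty$ of connected open sets. Since $C_0$ and $C_\infty$ are smoothable, reduced subspaces are dense in both factors.

Normalise the universal curve over $X$. Near a general $C'\in X$ the result is a smooth family of smooth curves. Let $\nu:\tilde C\to Z$ be its member over $C'$, with invariants $\tilde g$ and $\tilde e\ge0$. Let $N$ be the quotient of $\nu^*TZ$ by the saturation of $T\tilde C$. The form $\omega$ gives $\deg\nu^*TZ=(n+2)d$, so
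\[
\deg\pi_*N=\deg N-n\tilde e\le(n+2)d+2\tilde g-2-n\tilde e=nd-(n-2)\tilde e.
\]
The family gives a map $T_{C'}X\to H^0(N)$. Its composition with evaluation over $0$ and $\infty$ is $d\Phi$, which is surjective. Hence each of the $nd$ summands of $\pi_*N$ has degree at least $1$. It follows that $\tilde e=0$, and that $\tilde C$ consists of $d$ sections with normal bundle $\OO(1)^n$.

Since $\Phi$ is a local biholomorphism, all small independent deformations of these sections occur in $X$. General ones are disjoint, because $n\ge2$. So $e=0$ on $X$.

Now choose a reduced $D\in U_\infty$. The curve $\Phi^{-1}(C_0,D)$ is generically reduced and has $e=0$, so its fibre $C_0$ is reduced by Lemma~\ref{disc}. Then $C$ is generically reduced, and the same lemma shows that it is a disjoint union of sections.

Thus $C$ is a section of the open part of $Z^{[d]}$ consisting of reduced subspaces. There the sum of the forms $\omega$ at the $d$ points is a $\sigma$-compatible fibrewise symplectic form, and \cite[Theorem 3.3]{HKLR} provides the metric.
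\end{proof}

From now on $n=2$.

\section{Curves of prescribed degree and genus}

\subsection{Real curves in projective space}

The twistor space of $\HH={\mathbb R}^4$ is the total space $Z_\HH$ of $\OO(1)^2$, with real sections
\begin{equation}\label{real}
\zeta\mapsto(\alpha+\bar\beta\zeta,\ \beta-\bar\alpha\zeta),\qquad(\alpha,\beta)\in\CC^2=\HH.
\end{equation}
It is the complement of a real line in $\PP^3$, and $\OO(1)$ is the hyperplane bundle. A general element of $GL(2,\HH)$ moves any given curve off this line, so we may work in $\PP^3$.

The following bound is of a classical kind (cf.\ \cite{Pe}).

\begin{Lemma}\label{upper}
A stable curve in $Z_\HH$ has $e\le G(d)$.
\end{Lemma}

\begin{proof}
Deform the curve so that one fibre consists of $d=T_r+k$ general points. Take all monomials of degree less than $r$ in the two fibre coordinates, and $k$ monomials of degree $r$. They restrict to a basis of the functions on this fibre. Hence they define an injection
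\[
\bigoplus_{j<r}\OO(-j)^{j+1}\oplus\OO(-r)^k\to\pi_*\OO_C
\]
between bundles of rank $d$. The left-hand side has degree $-G(d)$.
\end{proof}

The next lemma is our inductive step. We record a curve by its invariants $(d,e)$.

\begin{Lemma}\label{step}
Let $C\subset\PP^3$ be a smooth real stable curve with invariants $(d,e)$. Let $a,b\ge2$, with $a+b$ odd and $h=(a-1)(b-1)\le2d$. Then there is a smooth real stable curve with invariants
\[
(d+a+b,\ e+2h+a+b-1).
\]
It can be chosen connected if $\sigma$ has at most $h/2$ orbits on the components of $C$.
\end{Lemma}

\begin{proof}
Take a real quadric $Q=\PP^1\times\PP^1$ transversal to $C$, on which $\sigma$ is complex conjugation times the antipodal map. We may assume that $b$ is even. Then $\OO_Q(a,b)$ has a real structure and $h$ is even.

Since $H^1(\NN_C(-2))=0$, intersection with $Q$ is a submersion from the deformation space of $C$ to $Q^{2d}$. By (R), we may assume that $C\cap Q$ consists of $2d$ general points. Choose a real subset $\Gamma$ of $h$ of these points, meeting every component of $C$ if the last hypothesis holds. We have $h<\dim|\OO_Q(a,b)|$. So, again by (R), there is a smooth connected real curve $Y\subset Q$ of bidegree $(a,b)$ with $Y\cap C=\Gamma$.

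The curve $Y$ has genus $h$, and the real nodal curve $X=C\cup Y$ has the stated invariants. By Lemma~\ref{smooth}, it is enough to prove that $H^0(\NN_X(-2))=0$.

We have $\NN_{Y/Q}(-2)=K_Y$, and $C$ is transversal to $Q$. The description of $\NN_X$ in \cite[\S3]{HHi} therefore gives two exact sequences, the first contained in the second:
\begin{gather*}
0\to K_Y\to\NN_Y(-2)\to\OO_Y\to0,\\
0\to K_Y\to\NN_X|_Y(-2)\to\OO_Y(\Gamma)\to0.
\end{gather*}
The space $H^0(K_Y)=H^0(\OO_Q(a-2,b-2))$ has dimension $h$, and $\Gamma$ is general. So $h^0(K_Y(-\Gamma))=0$, and hence $h^0(\OO_Y(\Gamma))=1$.

Let $s\in H^0(\NN_X(-2))$. Its image in $\OO_Y(\Gamma)$ is constant, so $s|_Y$ lies in $\NN_Y(-2)$; that is, $s$ smooths no node. Then $s|_C$ is a section of $\NN_C(-2)$, and so it vanishes. By \cite{HHu}, the first sequence splits only if $Y$ is the intersection of $Q$ with another surface, which is impossible as $a\ne b$. Hence $s|_Y\in H^0(K_Y)$. It vanishes on $\Gamma$ because $s|_C=0$. Therefore $s=0$.
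\end{proof}

To start the induction we use Larson's theorem \cite[Theorem 1.4]{La}: a general Brill--Noether curve in $\PP^3$ has $H^1(\NN(-2))=0$, unless $(d,g)$ is one of $(4,1)$, $(5,2)$, $(6,2)$, $(6,4)$, $(7,5)$, $(8,6)$.

\begin{Lemma}\label{nonspecial}
Let $g\ge0$ and $d\ge g+3$, with $d+g$ odd and $(d,g)\ne(4,1),(5,2)$. Then $\PP^3$ contains a smooth connected real stable curve of degree $d$ and genus $g$.
\end{Lemma}

\begin{proof}
Smooth connected nonspecial curves of degree $d$ and genus $g$ form a smooth irreducible variety. Its general point is stable by Larson's theorem. By (R), it suffices to find one real point.

A real curve of genus $g$ without real points carries line bundles with a quaternionic structure $j$ in every degree $d\equiv g+1\pmod2$ \cite[\S2]{GH}. By (R), a general such bundle is nonspecial and very ample, since $d\ge g+3$. By (R) once more, for general sections $s,t$ the map $[s,js,t,jt]$ is a real embedding.
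\end{proof}

\begin{Proposition}\label{P3}
If $e$ is even and $0\le e\le F(d)$, then $\PP^3$ contains a smooth real stable curve with invariants $(d,e)$, connected if $e\ge d-1$.
\end{Proposition}

\begin{proof}
The function $F$ is nondecreasing, and the formula in \eqref{FG} remains valid for $k=r+1$. The values of $F$ for $d=1,\dots,9$ are $0,0,2,2,4,8,8,10,14$.

For $d=1$ take a real line. For $d-1\le e\le2d-4$ use Lemma~\ref{nonspecial}, whose exceptions have $e>F(d)$. For $e<d-1$ take a real stable rational curve of degree $e+1$, together with $d-e-1$ general lines forming conjugate pairs, apart from at most one real line. In this last case $\sigma$ has at most $(d-e+2)/2$ orbits on the components.

It remains to treat $e\ge2d-2$ with $d>1$, which we do by induction on $d$. Here $d\ge10$, $r\ge4$ and $e\ge18$. We obtain the curve from one with smaller invariants $(d',e')$ by Lemma~\ref{step}. Two cases are special.
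\begin{itemize}
\item Suppose that $k=r$ and $e\ge2r^2-4$. Take $(a,b)=(r-1,r+2)$. Then $d'=T_{r-1}-1$, $h=2d'$ and $e'=e-2r^2+4$. Since $F(d)-F(d')=2r^2-4$, we have $0\le e'\le F(d')$. There are at most $d'=h/2$ components.
\item Suppose that $(d,e)=(15,30)$. Take $(a,b)=(3,6)$. Then $(d',e')=(6,2)$ and $h=10$, and there are three orbits of components.
\end{itemize}

In all other cases let $m\ge3$ be the largest integer with $m\le r-1$ and $2m^2\le e$, and take $(a,b)=(m,m+1)$. Then
\[
d'=d-2m-1,\qquad e'=e-2m^2\ge0,\qquad h=m(m-1).
\]
From $d\ge T_{m+1}$ we get $d'\ge T_{m-1}$, so $h\le2d'$. From $e\ge2d-2$ we get
\[
d'-e'\le d'-e'/2\le m^2-2m\le h-2,
\]
so there are at most $h/2$ orbits of components. Finally we check that $e'\le F(d')$.
\begin{itemize}
\item If $m=r-1$ and $k<r$, then $d'=T_{r-2}+k$ and $F(d')=F(d)-2m^2$.
\item If $m=r-1$ and $k=r$, then $e\le2r^2-6$, so $e'\le4r-8\le E_{r-1}=F(d')$.
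\item If $m<r-1$, then $e'\le4m$ and $d'\ge T_m+2$, so $F(d')\ge E_m+2$. This suffices for $m\ge4$. For $m=3$ we have $d'\ge8$ and $e'\le12$. The only failure is $(d',e')=(8,12)$, which is the case $(15,30)$ treated above.\qedhere
\end{itemize}
\end{proof}

\subsection{Arbitrary four-manifolds}

\begin{Theorem}\label{main}
Let $Z$ be the twistor space of a hyperk\"ahler four-manifold $M$, and let $e=d+g-1$.
\begin{itemize}
\item[(i)] If $\MM_{d,g}\ne\emptyset$, then $e$ is even and $e\ge0$.
\item[(ii)] If $e$ is even and $0\le e\le F(d)$, then $\MM_{d,g}$ is a nonempty pseudo-hyperk\"ahler manifold of dimension $4d$. It contains smooth curves, which are connected if $g\ge0$.
\item[(iii)] If $M={\mathbb R}^4$ and $e>G(d)$, then $\MM_{d,g}=\emptyset$.
\end{itemize}
In particular, for $M={\mathbb R}^4$ and $d=r(r+1)/2$, the manifold $\MM_{d,g}$ is nonempty if and only if $e\in\{0,2,4,\dots,(r^3-r)/3\}$.
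\end{Theorem}

\begin{proof}
Part (i) follows from Lemma~\ref{disc}, since a stable curve deforms to a generically reduced one. Part (iii) is Lemma~\ref{upper}.

For (ii), let $\ell\subset Z$ be a real twistor line. Blow up $Z\times\CC$ along $\ell\times0$ and remove the proper transform of $Z\times0$. This gives a family as in Lemma~\ref{persist}, with $Z^t=Z$ for $t\ne0$ and $Z^0=\NN_{\ell/Z}\simeq Z_\HH$. The last isomorphism can be chosen to respect $\sigma$, because $\CC^2$ has only one quaternionic structure up to isomorphism. Now apply Lemma~\ref{persist} to the curves of Proposition~\ref{P3}.
\end{proof}

\begin{Remark}
The proof of (ii) does not use $\omega$. It therefore gives nonempty hypercomplex manifolds $\MM_{d,g}$, in the same range, for every hypercomplex four-manifold.
\end{Remark}

\subsection{The signature}

The prefix ``pseudo'' cannot be omitted. The following result applies in particular to the flat manifolds $X_r$, $r\ge2$, whose signature is left open in \cite{Bi}. The signature for rational curves is studied in \cite{BZ}.

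\begin{Proposition}
If $M={\mathbb R}^4$ and $e>0$, then the metric on $\MM_{d,g}$ is everywhere indefinite.
\end{Proposition}

\begin{proof}
The signature is locally constant, so let $C\in\MM_{d,g}$ be generically reduced. Write $\pi_*\NN_C=V\otimes\OO(1)$. The space $V$ has a symplectic form $\Omega$ and a quaternionic structure $j$. The metric is definite exactly when the Hermitian form $\Omega(u,jv)$ is.

The two fibre coordinates act on $V$ by commuting linear pencils. On a reduced fibre, $\Omega$ is a direct sum over the points of $C_\zeta$, so these pencils are $\Omega$-self-adjoint. By \eqref{real}, they have the form $A+B^*\zeta$ and $B-A^*\zeta$, with adjoints taken for the Hermitian form. Commutativity gives the ADHM equations
\[
[A,B]=0,\qquad[A,A^*]+[B,B^*]=0.
\]

Suppose that the form is definite. We use a standard argument. If $Av=\alpha v$ and $Bv=\beta v$, then the second equation gives $|(A-\alpha)^*v|^2+|(B-\beta)^*v|^2=0$. So $v^\perp$ is invariant, and by induction $A,B,A^*,B^*$ are simultaneously diagonalisable. The joint spectrum of the two pencils is $C_\zeta$. Hence $C$ is a union of real sections \eqref{real}. These are disjoint, so $e=0$.
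\end{proof}

\section{Compact hyperk\"ahler four-manifolds}

A compact hyperk\"ahler four-manifold is a torus or a K3 surface. In a torus we use the lattice to make lines meet many times. In a K3 surface we use elliptic curves in the fibres of $\pi$.

\subsection{Tori}

Let $\Gamma$ be a connected graph with $d$ vertices and $e$ edges, possibly multiple but without loops. Suppose that it has an involution $\sigma$ fixing no edge and at most one vertex. Orient the edges, and let $\partial=(\partial_{ax})$ be the incidence matrix of vertices $a$ and edges $x$. Thus $\partial\partial^T$ is the Laplacian of $\Gamma$.

Choose distinct integers $t_a$ with $t_{\sigma a}=-t_a$, and distinct $\zeta_x\in{\mathbb Q}(i)$ with $|\zeta_x|=1$ and $\zeta_{\sigma x}=-\zeta_x$. The sections $\ell_a=it_a(1,-\zeta)$ of $Z_\HH$ satisfy $\sigma\ell_a=\ell_{\sigma a}$. The sections $\lambda_x=(i\zeta/\zeta_x,-i\zeta_x)$ are real, and
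\[
i(1,-\zeta)-\lambda_x=-i\zeta_x^{-1}(\zeta-\zeta_x)\,w_x,\qquad w_x=(1,\zeta_x).
\]
All the $\lambda_x$ lie in a lattice $\Lambda_0\subset{\mathbb Q}(i)^2$. In the twistor space $Z_\HH/\Lambda_0$ of $\HH/\Lambda_0$, any two of the $\ell_a$ therefore cross over $\zeta_x$, with relative direction $w_x$. For each edge $x$, glue the two lines at its ends over $\zeta_x$. This gives an equivariant immersion $f$ of a nodal curve with dual graph $\Gamma$ and invariants $(d,e)$.

\begin{Lemma}\label{graph}
If $2$ is not an eigenvalue of $\partial\partial^T$, then $H^*(\NN_f(-2))=0$.
\end{Lemma}

\begin{proof}
Near a node the curve is $y_2=y_1(y_1-z)=0$, where $z=\zeta-\zeta_x$ and $w_x$ points along $y_1$. Perturbing these equations describes the local sections of $\NN_f$. They are pairs $s_a,s_{a'}$ of vertical vector fields on the two branches with at most simple poles, whose residues are opposite multiples of $w_x$, and for which $\omega(w_x,s_a-s_{a'})$ vanishes at the node.

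On each line the twisted normal bundle is $\OO(-1)^2$. A global section of $\NN_f(-2)$ therefore has the form
\[
s_a=\sum_y\frac{\partial_{ay}\,\varepsilon_y\,w_y}{\zeta-\zeta_y},
\]
and the conditions at the nodes are
\begin{equation}\label{glue}
\sum_{y\ne x}(\partial^T\partial)_{xy}\,\frac{\omega(w_x,w_y)}{\zeta_x-\zeta_y}\,\varepsilon_y=0\qquad\text{for every edge }x.
\end{equation}
Here $\omega(w_x,w_y)=\zeta_y-\zeta_x$ and $(\partial^T\partial)_{xx}=2$, so the system is $\partial^T\partial\varepsilon=2\varepsilon$. The matrices $\partial^T\partial$ and $\partial\partial^T$ have the same nonzero eigenvalues. Thus $H^0=0$, and $H^1=0$ by Riemann--Roch.
\end{proof}

\begin{Proposition}\label{torus}
Let $M=\HH/\Lambda$ be any flat torus. If $d\ge2$, $g\ge0$ and $d+g$ is odd, then $\MM_{d,g}$ contains a smooth connected curve.
\end{Proposition}

\begin{proof}
We first find a stable immersion for some lattice $\Lambda_0$.

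For odd $d$, take a star with fixed centre and $d-1$ leaves interchanged in pairs. Join two conjugate leaves by $2q\ge0$ further edges. Then $e=d-1+2q$. The eigenvalues of the Laplacian are among $0,1,d,1+4q$, so Lemma~\ref{graph} applies.

For $d=2p+2$, join two conjugate centres by $2q\ge2$ edges, and give each centre $p$ leaves. Then $e=d-2+2q$. An eigenvector with eigenvalue $2$ may be taken even or odd under $\sigma$. Its value at a leaf is minus its value at the adjacent centre. The equation at a centre then gives $2p=2$ in the even case and $2p+4q=2$ in the odd case. So the lemma applies unless $d=4$.

For $d=4$, double the two edges leading to the leaves. An eigenvector with eigenvalue $2$ must now vanish at the centres, and hence everywhere. This covers $e=4+2q\ge6$.

For $d=e=4$, glue two conjugate centres over $\zeta=\pm1$, with directions $(1,\pm1)$. To one centre $\ell_a$ attach the section $\ell_a+(\zeta-i)(1,1)$ over $\zeta=i$. To the other attach the conjugate section, which has direction $(1,-1)$. The system \eqref{glue} holds for these directions too. The $2\times2$ block of its matrix belonging to the two new nodes is zero. The blocks coupling them to the old nodes have exactly one nonzero entry in each row and column. So the matrix is invertible.

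In all cases Lemma~\ref{smooth} gives a smooth connected real stable curve in $Z_\HH/\Lambda_0$. By Lemma~\ref{persist}, there is one in $Z_\HH/\Lambda'$ for every lattice $\Lambda'$ near $\Lambda_0$. As ${\mathbb Q}\Lambda$ is dense in $\HH$, we can choose $\Lambda'$ with $N\Lambda'\subset\Lambda$ for some integer $N>0$. Multiplication by $N$ is an unramified covering $Z_\HH/\Lambda'\to Z_\HH/\Lambda$ compatible with $\pi$ and $\sigma$. Apply Lemma~\ref{smooth} to the resulting immersion.
\end{proof}

\subsection{K3 surfaces}

Let $M$ be a K3 surface with any hyperk\"ahler metric. Along the twistor line $\ell_x$ of $x\in M$, the vertical tangent bundle is $\EE_x\otimes\OO(1)$, where $\EE$ is a rank two complex vector bundle on $M$ with a quaternionic structure. In particular $\PP(TZ_\zeta)=\PP(\EE)$ for every $\zeta$.

A nonzero isotropic class in $H^2(M,{\mathbb Z})$ has type $(1,1)$ on a pair of antipodal fibres $Z_\zeta$, and these fibres then admit elliptic fibrations \cite{Huy}. The rays of such classes are dense in the light cone. We can therefore fix infinitely many points $\zeta_j$, no two equal or antipodal, and elliptic fibrations $f_j$ on the surfaces $S_j=Z_{\zeta_j}$. If the fibre of $f_j$ through $x$ is smooth, let $w_j(x)\in\PP(\EE_x)$ be its tangent line.

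Let $m$ be odd, and let $I$ be a set of $m-1$ indices for which $w_j(x)$ is defined. Let
\[
\VV_I(x)\subset\EE_x\otimes\OO(m)
\]
be the sheaf of sections which, for each $j\in I$, take values in $w_j(x)$ at $\zeta_j$ and in the conjugate line at the antipodal point. It is a bundle of rank $2$ and degree $2$ with a real structure.

\begin{Lemma}\label{balanced}
For every odd $m$ there are $I$ and $x$ with $\VV_I(x)\simeq\OO(1)^2$.
\end{Lemma}

\begin{proof}
For $m=1$ take $I=\emptyset$. Suppose that $I$ works for $m$ at some point. By analyticity, it works for all $x$ in a dense open set.

For such $x$, the quaternionic structure makes $\PP(H^0(\VV_I(x)(-1)))$ a round sphere. Every $\zeta$ at which no condition has been imposed gives an isomorphism $\rho_{x,\zeta}$ from $\PP(\EE_x)$ to this sphere. The nonzero real sections of $\VV_I(x)$ define precisely the orientation-preserving isometries from $\PP^1$ to the sphere. Put $\tilde w_j=\rho_{x,\zeta_j}(w_j(x))$.

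For distinct $i,j\notin I$, the sheaf $\VV_{I\cup\{i,j\}}(x)(-2)$ is a subsheaf of $\VV_I(x)$. It has a nonzero section if and only if it has a nonzero real section, that is, if and only if
\begin{equation}\label{dist}
\operatorname{dist}(\tilde w_i,\tilde w_j)=\operatorname{dist}(\zeta_i,\zeta_j).
\end{equation}
So the inductive step succeeds unless \eqref{dist} holds for all $i,j\notin I$ and all $x$ at which it makes sense. Suppose that this is so.

Fix two indices $1,2\notin I$. Let $\Sigma_\zeta\subset\PP(\EE)$ be the set of $w\in\PP(\EE_x)$, with $x$ as above, such that
\[
\operatorname{dist}(\rho_{x,\zeta}(w),\tilde w_i)=\operatorname{dist}(\zeta,\zeta_i),\qquad i=1,2.
\]
The points $\tilde w_1$ and $\tilde w_2$ are neither equal nor antipodal, so $\Sigma_\zeta$ has at most two points over each $x$. The $\Sigma_\zeta$ thus form a subanalytic family, with fibres of dimension at most $4$, in the compact manifold $\PP(\EE)\times\PP^1$. Their four-dimensional volumes are therefore uniformly bounded, by Gabrielov's finiteness theorem and the Cauchy--Crofton formula (see \cite{YC}).

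Let $\Gamma_j\subset\PP(TS_j)=\PP(\EE)$ be the closure of the graph of $w_j$. It is a complex surface. By \eqref{dist}, $\Sigma_{\zeta_j}$ contains a dense open subanalytic part of $\Gamma_j$. Hence the $\Gamma_j$ have bounded volume.

Let $L_j\subset TS_j$ be the saturated line subsheaf tangent to the fibres of $f_j$. Let $\xi$ be the first Chern class of the tautological bundle on $\PP(\EE)$. Then
\[
c_1(L_j)\cdot\beta=\int_{\Gamma_j}\xi\cup\beta\qquad\text{for all }\beta\in H^2(M,{\mathbb R}).
\]
So the integral classes $c_1(L_j)$ take only finitely many values. On the other hand, $c_1(L_j)$ has type $(1,1)$ on $S_j$. It also has negative degree with respect to the K\"ahler form of $S_j$, because $TS_j$ is Hermitian--Einstein with holonomy $SU(2)$, hence slope stable. These two properties determine $\zeta_j$ from $c_1(L_j)$. As there are infinitely many $\zeta_j$, this is a contradiction.
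\end{proof}

\begin{Proposition}\label{K3}
For every K3 surface $M$ and every odd $m\ge1$, there is a real stable curve in $Z$ with $d=2$ and $e=3(m-1)$.
\end{Proposition}

\begin{proof}
Choose $I$ and $x$ as in Lemma~\ref{balanced}. Enlarge the list $(\zeta_j,f_j)_{j\in I}$ by its conjugates, and let $\Theta=\sum\zeta_j$ be the resulting divisor of degree $2m-2$. Let $W=Z^{[2]}$, and let $\Delta\subset W$ be the divisor of nonreduced subspaces. It is the projectivised vertical tangent bundle of $Z$, and its normal bundle is the square of the tautological bundle. We construct a real comb in $W$ and smooth it to a section.

\emph{The comb.} A general real section $u$ of $\VV_I(x)$ vanishes nowhere as a section of $\EE_x\otimes\OO(m)$. It defines a real section $s\subset\Delta$ lying over $\ell_x$, and $\NN_{\Delta/W}|_s=\OO(2-2m)$.

Let $Y_j$ be the fibre of $f_j$ through $x$, and let $R_j\subset S_j^{[2]}$ be the pencil $|2x|$ on $Y_j$. It is a smooth rational curve meeting $\Delta$ transversally in four points, one of which is $s(\zeta_j)$. So $K=s\cup\bigcup R_j$ is a real nodal curve, and
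\begin{equation}\label{count}
K\cdot\Delta=(2-2m)+4(2m-2)=6(m-1).
\end{equation}

\emph{Its normal bundle.} Near $R_j$, the subspaces lying on a fibre of $f_j$ form a smooth divisor $D_j\subset S_j^{[2]}$. It is a $\PP^1$-bundle with fibre $R_j$. Thus $\NN_{R_j/D_j}=\OO^2$ and, as $S_j^{[2]}$ has trivial canonical bundle, $\NN_{D_j/W}|_{R_j}$ is an extension of $\OO$ by $\OO(-2)$.

If this extension were split, $R_j$ would deform to first order out of its fibre. The period of the fibrewise symplectic form over $R_j$ would then have a double zero at $\zeta_j$. But this period equals the period of $\omega$ over $Y_j$, whose derivative at $\zeta_j$ is a nonzero multiple of the area of $Y_j$. Hence the extension is $\OO(-1)^2$, and $\NN_{R_j/W}=\OO^2\oplus\OO(-1)^2$.

Since $s$ is transversal to the fibre, $\NN_K|_{R_j}=\OO^3\oplus\OO(-1)$. The sections of this bundle span a hyperplane $A_j$ in the fibre of $\NN_K$ at the node. This hyperplane surjects onto the smoothing space $T^1$, with kernel $TD_j/TR_j$. Consequently $H^*(\NN_K)=H^*(\NN^+)$, where $\NN^+\subset\NN_K|_s$ is the sheaf of sections with values in $A_j$ at each $\zeta_j$.

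The curve $R_j$ is transversal to $\Delta$, so we get an exact sequence
\[
0\to\NN^0\to\NN^+\to\NN_{\Delta/W}|_s(\Theta)=\OO\to0.
\]
Here $\NN^0$ consists of the sections of $\NN_{s/\Delta}$ tangent to $D_j\cap\Delta$ at each $\zeta_j$, and the map to $\OO$ measures the smoothing of the nodes. Locally $D_j\cap\Delta$ is the graph of $w_j$, which gives
\[
0\to\OO(2m)(-\Theta)=\OO(2)\to\NN^0\to\NN_{\ell_x/Z}=\OO(1)^2\to0.
\]
Therefore $H^1(\NN_K)=0$, and the Douady space $X$ of $W$ is smooth of dimension $8$ at $K$.

\emph{Smoothing.} The construction of $K$ can be repeated with any nearby, not necessarily real, section $\ell'$ of $Z$ and any nearby section $u'$ of the corresponding bundle $\VV_I\simeq\OO(1)^2$. The pairs $(\ell',[u'])$ give a smooth hypersurface $X_0\subset X$ with tangent space $H^0(\NN^0)$. The smoothing parameter of each node vanishes on $X_0$ and has nonzero differential at $K$. Hence, near $K$, the points of $X\setminus X_0$ are smooth curves of degree one over $\PP^1$, that is, sections of $W$. They correspond to curves of degree $2$ in $Z$. Since $\Delta$ is the zero divisor of the discriminant, \eqref{count} gives $e=3(m-1)$.

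\emph{Stability.} Choose a coordinate with $0,\infty\notin\Theta$, and let $\Phi:X\to W_0\times W_\infty$ be evaluation. It maps $X_0$ into $\Delta_0\times\Delta_\infty$. Its normal derivative along $X_0$ is given by the values at $0$ and $\infty$ of the nowhere vanishing section $u'^2/\prod(\zeta-\zeta_j)$ of $\NN_{\Delta/W}(\Theta)$. So $\Phi$ lifts to a map into the blow-up along $\Delta_0\times\Delta_\infty$, transversal to the exceptional divisor. On $X_0$ this lift is
\[
(\ell',[u'])\mapsto\bigl(\ell'(0),\ \ell'(\infty),\ [u'(0)],\ [u'(\infty)],\ [c_0u'(0)^2:c_\infty u'(\infty)^2]\bigr),
\]
with nonzero constants $c_0,c_\infty$.

Evaluation at $0$ and $\infty$ is an isomorphism on $H^0(\OO(1)^2)$. Applying this both to $\NN_{\ell'/Z}$ and to $\VV_I$, we see that the displayed map is a local biholomorphism onto the exceptional divisor. So the lift is a local biholomorphism, and $d\Phi$ is injective on $X\setminus X_0$ near $K$. This says that $H^0(\NN_C(-2))=0$ for the corresponding curves $C\subset Z$. By (R), some of them are real.
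\end{proof}

\subsection{The range of the genus}

\begin{Theorem}\label{compact}
Let $M$ be a compact hyperk\"ahler four-manifold. Assume that $d\ge2$ if $M$ is a torus, and that $d\ge7$ if $M$ is a K3 surface. Then $\MM_{d,g}$ is nonempty, and hence a pseudo-hyperk\"ahler manifold of dimension $4d$, if and only if $d+g$ is odd and $g\ge1-d$.

For a torus and $g\ge0$, these manifolds contain smooth connected curves. For a K3 surface, $\MM_{2,g}$ is also nonempty for every $g\ge5$ with $g\equiv5\pmod6$.
\end{Theorem}

\begin{proof}
The conditions are necessary by Theorem~\ref{main}(i). For a torus, Proposition~\ref{torus} covers $g\ge0$, and Theorem~\ref{main}(ii) covers $g<0$.

For a K3 surface, write $e=6l+e'$ with $e'\in\{0,2,4\}$. Proposition~\ref{K3} gives a real stable curve $C_1$ with invariants $(2,6l)$, which also proves the last statement. Since $F(d-2)\ge F(5)=4$, Theorem~\ref{main} gives a real stable curve $C_2$ with invariants $(d-2,e')$. By its construction, $C_2$ can be placed in any neighbourhood of any real twistor line. The image of $C_1$ in $M$ has dimension at most two, so some real twistor line misses $C_1$. We may therefore take $C_2$ disjoint from $C_1$, and then $C_1\cup C_2\in\MM_{d,g}$.
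\end{proof}

\end{document}
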